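\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\title[The spectrum of the Weil--Petersson Laplacian]{The spectrum of the Weil--Petersson Laplacian for families of canonically polarized manifolds}
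\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Weil--Petersson Laplacian on the base of an effectively parametrized algebraic family of canonically polarized manifolds has discrete spectrum, and that its eigenvalues grow with the exponent of Weyl's law. We also prove a Sobolev inequality in a range of exponents that is optimal up to the endpoint. Nothing is assumed about the degenerations of the family.
\end{abstract}
\maketitle

\section{Introduction}
This article is about analysis on moduli spaces of canonically polarized manifolds. A smooth family $f\colon X\to V$ of such manifolds is effectively parametrized if its Kodaira--Spencer map is everywhere injective. The K\"ahler--Einstein metrics of the fibers then induce a K\"ahler metric $\omega$ on $V$, the Weil--Petersson metric, which is incomplete in general. We write $W^{1,2}(V)$ for the space of $L^2$ functions with $L^2$ gradient, and $-\Delta$ for the self-adjoint operator attached to the Dirichlet integral on this space. We prove the following.

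\begin{thmx}\label{thm:main}
Let $f\colon X\to V$ be an effectively parametrized smooth projective family of canonically polarized manifolds over a smooth quasi-projective variety $V$ of dimension $d\ge1$. Then, for the Weil--Petersson metric,
\begin{enumerate}
\item $C_c^\infty(V)$ is dense in $W^{1,2}(V)$, and $W^{1,2}(V)$ embeds compactly in $L^s(V)$ for $2\le s<4d/(2d-1)$;
\item $-\Delta$ has discrete spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and for every $\epsilon>0$ there is a constant $C$ such that
\[C^{-1}j^{1/d-\epsilon}\le\lambda_j\le Cj^{1/d}\qquad(j\ge1).\]
\end{enumerate}
\end{thmx}

By (1), $-\Delta$ is also the Friedrichs extension of the Laplacian on $C^\infty_c(V)$. The exponent $1/d$ is the one for a compact manifold of the same dimension. The bound $4d/(2d-1)$ is smaller than the usual Sobolev exponent, and it cannot be increased; see Example \ref{ex:sharp}.

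The geometric input is a one-sided description of $\omega$ at infinity. It holds at all boundary points, including the intersections of boundary components.

\begin{thmx}\label{thm:boundary}
In the situation of Theorem \ref{thm:main}, after replacing $V$ by a finite \'etale cover of a dense Zariski open subset, there are a smooth projective compactification $Y$ of $V$, with $E=Y\setminus V$ a simple normal crossing divisor, and a smooth function $g\ge1$ on $V$ with $dd^cg=\omega$, with the following properties. In an adapted chart with $E=\{t_1\cdots t_k=0\}$, put $\ell_i=-\log|t_i|$.
\begin{enumerate}[label=(\alph*)]
\item We have $g=\Phi+\sum_{i\le k}a_i\ell_i$, where $a_i>0$, the function $\Phi$ is continuous on the closed unit polydisc, and
\[|\Phi(y)-\Phi(y')|\le C\,\frac{(\log L)^2}{L}\qquad\text{if } |y-y'|\le e^{-L},\ L\ge2.\]
\item On the polydisc of radius $1/e$,
\[\omega\le C\sum_{i\le k}\frac{\log^2(1+\ell_i)}{\ell_i^3}\,\frac{\ii dt_i\wedge d\bar t_i}{|t_i|^2}+C\sum_{i>k}\ii dt_i\wedge d\bar t_i .\]
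\end{enumerate}
\end{thmx}

\subsection*{Previous results and conjectures}
For the moduli space of curves, Ji, Mazzeo, M\"uller and Vasy \cite{JMMV14} proved that the Weil--Petersson Laplacian is essentially self-adjoint, has discrete spectrum and satisfies Weyl's law. Their work rests on two-sided asymptotics of the metric along the Deligne--Mumford boundary, which go back to Masur \cite{Mas76}. For fibers of dimension at least two, the moduli space can be arbitrarily singular and the limiting fibers are not classified. To our knowledge, neither discreteness of the spectrum nor the existence of a spectral gap was known in that generality. Our proof needs no lower bound for $\omega$ near the boundary.

Song, Sturm and Wang \cite{SSW} proved that $\omega$ has continuous local potentials on the compactification by stable varieties, as conjectured by Berman and Guenancia \cite{BG14}. Theorem \ref{thm:boundary} (a) adds a modulus of continuity, and its proof does not use their theorem. The hyperbolicity theorem of To and Yeung \cite{TY15}, which follows work of Siu \cite{Siu86}, Viehweg and Zuo \cite{VZ03} and Schumacher \cite{Sch12}, bounds $\omega$ by a Poincar\'e metric. This gives (b) with $\ell_i^{-2}$ as the coefficient, which is not enough for us, since a hyperbolic cusp has continuous spectrum. We use their curvature inequalities to prove (b), which agrees with Masur's asymptotics for curves up to the factor $\log^2(1+\ell_i)$.

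Guo, Phong, Song and Sturm \cite{GPSS} proved Sobolev inequalities and eigenvalue bounds for singular K\"ahler metrics; see also Guedj and T\^o \cite{GT}. We borrow their idea of constructing barriers for the Laplacian from an auxiliary Monge--Amp\`ere equation. Their results require the volume density to lie in $L(\log L)^a$ for some $a>d$. This fails already for the moduli space of curves, where the density lies in $L(\log L)^a$ only for $a<2$.

Theorem \ref{thm:main} determines the exponent in Weyl's law, but we do not obtain the law itself. We expect it to hold.

\begin{conj}\label{conj:weyl}
In the situation of Theorem \ref{thm:main}, the number of eigenvalues below $\lambda$ is asymptotic to $c_d\Vol(V)\lambda^d$, where $c_d$ is the Weyl constant for compact K\"ahler manifolds of dimension $d$.
\end{conj}

\subsection*{Structure}
Section \ref{sect:applications} contains two applications and the example showing sharpness. In Section \ref{sect:stred} we pass to a stable family and bound the volumes of its fibers. Section \ref{sect:potential} gives the modulus of continuity of the potential, by transplanting plurisubharmonic functions from one fiber to another. In Section \ref{sect:schwarz} we bound the metric pointwise by the oscillation of its potential, and deduce Theorem \ref{thm:boundary} and a Hardy inequality. Section \ref{sect:cells} proves Sobolev inequalities on dyadic pieces of $V$. These are combined in Section \ref{sect:proofmain} to prove Theorem \ref{thm:main}.

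\subsection*{Notations and Conventions}
Varieties are complex and irreducible, $n$ is the dimension of the fibers, $\bbD$ is the unit disc, and $dd^c=\ii\partial\bar\partial$. An \emph{adapted chart} for $(Y,E)$ is a coordinate system defined near the closed unit polydisc in which $E=\{t_1\cdots t_k=0\}$, with $0\le k\le d$. Positive constants $c$ and $C$ may change from line to line.

Let $\Omega_y$ be the K\"ahler form on $X_y$ with $\operatorname{Ric}\Omega_y=-\Omega_y$, and put $I=\int_{X_y}\Omega_y^n$. The Weil--Petersson norm of a tangent vector is the $L^2$ norm, for the measure $\Omega_y^n/I$, of the harmonic representative of its Kodaira--Spencer class. The fiberwise volume forms define a form $\Omega=dd^c\log\Omega_y^n$ on $X$, and the fiber integral formula \cite{FS90,Sch12} says that
\begin{equation}\label{eq:fiberint}
\omega=\frac{1}{(n+1)I}\,f_*\Omega^{n+1}.
\end{equation}
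Integrals over $V$ are taken with respect to $\omega^d$ unless another measure is shown. Functions are real valued, $\Delta u=\tr_\omega dd^cu$, and
\[\|u\|_{1,2}^2=\int_V(|\partial u|^2+u^2).\]
We refer to \cite{GZ17} for standard pluripotential theory, and abbreviate plurisubharmonic to psh.

\section{Some applications}\label{sect:applications}
\subsection{Subvarieties of moduli spaces}
Let $Z$ be a subvariety of dimension $d\ge1$ of the coarse moduli space of canonically polarized manifolds \cite{Vie95}. A generically finite cover of $Z$ carries a family inducing the map to the moduli space. After shrinking, we get a smooth dense Zariski open subset $Z^\circ\subseteq Z$ and a finite \'etale cover $V\to Z^\circ$ with an effectively parametrized family. Its Weil--Petersson metric descends to $Z^\circ$.

\begin{coro}
The conclusions of Theorem \ref{thm:main} hold for $Z^\circ$. In particular, there is a constant $C$ such that
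\[\int_{Z^\circ}u^2\le C\int_{Z^\circ}|\partial u|^2\]
for all $u\in W^{1,2}(Z^\circ)$ with mean zero.
\end{coro}
\begin{proof}
Apply Theorem \ref{thm:main} to $V$, and then Lemma \ref{lm:descent} below. One can take $C=1/\lambda_1$.
\end{proof}

\subsection{Weil--Petersson Brownian motion}
The next statement says that Brownian motion on $V$ never reaches the boundary, and that it equidistributes exponentially fast, uniformly in the starting point.

\begin{theorem}
In the situation of Theorem \ref{thm:main}, the kernel $p_t(x,y)$ of $e^{t\Delta}$ satisfies $\int_Vp_t(x,\cdot)=1$, and for every $\epsilon>0$ there is a constant $C$ such that, for all $x,y\in V$,
\begin{enumerate}
\item $p_t(x,y)\le Ct^{-2d-\epsilon}$ for $0<t\le1$;
\item $|p_t(x,y)-\Vol(V)^{-1}|\le Ce^{-\lambda_1t}$ for $t\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The constants lie in the kernel of $\Delta$, so $e^{t\Delta}1=1$. Theorem \ref{thm:main} (1) gives the Sobolev inequality with exponent $2\nu/(\nu-2)$ for every $\nu>4d$. By \cite[Theorem 2.4.2]{Dav89}, this is equivalent to $\|e^{t(\Delta-1)}\|_{L^2\to L^\infty}\le Ct^{-\nu/4}$, and (1) follows by duality. For (2), write $e^{t\Delta}=e^{\Delta/2}e^{(t-1)\Delta}e^{\Delta/2}$. The outer factors map $L^1$ to $L^2$ and $L^2$ to $L^\infty$, and the middle factor has norm $e^{-\lambda_1(t-1)}$ on functions of mean zero.
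\end{proof}

\begin{example}\label{ex:sharp}
Let $V$ be a moduli space of curves of genus at least two with level structure. By \cite{Mas76}, near a maximally degenerate curve the metric is comparable to $\sum_{i=1}^d(dr_i^2+r_i^6d\theta_i^2)$, where $r_i=\ell_i^{-1/2}$ and $\theta_i=\arg t_i$. For a bump function $u=\chi(|r|/\rho)$, we have $\int|u|^s\ge c\rho^{4d}$ and $\|u\|_{1,2}^2\le C\rho^{4d-2}$. Letting $\rho\to0$, we see that $W^{1,2}(V)\not\subseteq L^s(V)$ for $s>4d/(2d-1)$.
\end{example}

\section{Stable reduction}\label{sect:stred}
\subsection*{Changing the base}
We first check that the replacement of $V$ in Theorem \ref{thm:boundary} is harmless.

\begin{lemma}\label{lm:descent}
Let $V$ be a smooth variety with a K\"ahler metric of finite volume, and let $V'$ be a finite \'etale cover of a dense Zariski open subset of $V$. If the conclusions of Theorem \ref{thm:main} hold for $V'$, then they hold for $V$.
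\end{lemma}
\begin{proof}
Pulling back to $V'$ multiplies all integrals by the degree. This gives the compact embeddings and, by the min-max principle, the lower bounds for the eigenvalues. Comparison with the Dirichlet eigenvalues of a coordinate ball gives $\lambda_j\le Cj^{1/d}$.

On $V'$ the constant $1$ is a limit in $W^{1,2}$ of compactly supported functions. Truncating them and averaging over the sheets, we get compactly supported Lipschitz functions $0\le\chi_j\le1$ on $V$ with $\chi_j\to1$ in $W^{1,2}(V)$. Then $\chi_ju\to u$ for every bounded $u\in W^{1,2}(V)$. Bounded functions are dense, so $C_c^\infty(V)$ is dense.
\end{proof}

\subsection*{Volumes of the fibers}
If $\cL$ is an extension of $\omega_{X/V}^{r}$ to a larger space, a continuous hermitian metric on $\cL$ defines a volume form $\mu_y=(|\sigma|/\|\sigma\|)^{2/r}$ on each $X_y$, where $\sigma$ is any local generator of $\cL$.

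\begin{prop}\label{prop:stablered}
After replacing $V$ by a finite \'etale cover of a dense Zariski open subset, there are a smooth projective compactification $Y$, with $E=Y\setminus V$ a nonempty simple normal crossing divisor, and a flat projective extension $\bar f\colon\bar X\to Y$ of $f$ such that
\begin{enumerate}[label=(\alph*)]
\item $\bar X$ is normal, the fibers of $\bar f$ are reduced, and $\cL=\omega^{[r]}_{\bar X/Y}$ is an $\bar f$-very ample line bundle for some $r>0$;
\item for every continuous metric on $\cL$ we have $\mu_y(X_y)\le C\ell(y)^n$ on $V$, where $\ell(y)=1+|\log\dist(y,E)|$ for a fixed Riemannian metric on $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
The moduli stack of stable varieties is proper and has a finite cover by a scheme \cite{Kol23,KP17}. So, after a generically finite base change and shrinking, $f$ extends to a stable family $\bar f\colon\bar X\to Y$ over a smooth projective variety; see also \cite[\S4]{WW23} for this reduction. Stable families and the sheaves $\omega^{[r]}_{\bar X/Y}$ are compatible with base change. By the semistable reduction theorem of Adiprasito, Liu and Temkin \cite{ALT}, after a further alteration of $Y$ there is a resolution $X'\to\bar X$ such that $X'\to Y$ is given in local coordinates by
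\[t_i=\prod_{j\in J_i}x_j\qquad(1\le i\le d),\]
with $J_1,\dots,J_d$ disjoint and nonempty.

If $H$ is a smooth divisor in an open subset of $Y$, the pair $(\bar X,\bar f^*H)$ is semi log canonical over that subset \cite[Theorem 4.54]{Kol23}. Since the generic fiber is smooth and all fibers are reduced, $\bar X$ is normal, and (a) follows. Moreover, $\bar X$ has canonical singularities. Indeed, if the center of an exceptional divisor dominates $Y$, it meets the smooth locus of $\bar X$. Otherwise it lies generically in some $\bar f^*H$, so its discrepancy is at least $-1+1=0$.

Local sections of $\cL$ therefore pull back to sections of $\omega^r_{X'/Y}$. In the above coordinates, a generator of $\omega_{X'/Y}$ restricts on a smooth fiber to the product of the forms $dx_j/x_j$, for all but one index $j$ in each $J_i$, and of the forms $dx_j$ for $j\notin\bigcup J_i$. Its squared $L^2$ norm over a bounded part of the chart is at most
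\[C\prod_i\big(1+|\log|t_i||\big)^{\#J_i-1}.\]
Since $\sum(\#J_i-1)\le n$, this proves (b), once we enlarge the boundary and blow up $Y$ to make it a simple normal crossing divisor. These operations preserve (a), and they do not decrease $\ell$ by more than a constant factor.
\end{proof}

\section{Continuity of the Weil--Petersson potential}\label{sect:potential}
In this section we keep the notation of Proposition \ref{prop:stablered} and work over a small polydisc $P$ around a point $y_0\in Y$, which we shrink when necessary.

\subsection*{A local potential}
Choose sections $\sigma_0,\dots,\sigma_n$ of $\cL$ without common zeros over $P$. They define a finite map
\[\pi\colon\bar X_P\to\bbP^n\times P,\]
with restrictions $\pi_y\colon\bar X_y\to\bbP^n$. Put
\[\theta=\tfrac1r\,\pi^*\omega_{FS},\qquad\mu_y=\Big(\sum_{j=0}^n|\sigma_j|^2\Big)^{1/r},\]
where $\omega_{FS}=dd^c\log|z|^2$. Then $\theta=dd^c\log\mu_y$ over $P\cap V$, and $\theta^{n+1}=0$. For $y\in P\cap V$ and a bounded $\theta$-psh function $u$ on $X_y$, put
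\[\MA(u)=\frac{(\theta+dd^cu)^n}{I},\qquad
\cE_y(u)=\frac1{(n+1)I}\sum_{j=0}^n\int_{X_y}u\,(\theta+dd^cu)^j\wedge\theta^{n-j}.\]
We have $\cE_y(u+a)=\cE_y(u)+a$ for constants $a$, and the concavity inequality
\begin{equation}\label{eq:concave}
\cE_y(u)-\cE_y(u')\le\int_{X_y}(u-u')\MA(u').
\end{equation}
Let $\varphi_y$ be the K\"ahler--Einstein potential, that is, the smooth solution of $\MA(\varphi_y)=e^{\varphi_y}\mu_y$, and define
\[\Phi(y)=\cE_y(\varphi_y).\]
On the total space $\Omega=\theta+dd^c\varphi$. So \eqref{eq:fiberint} and $\theta^{n+1}=0$ give $dd^c\Phi=\omega$ on $P\cap V$. From \eqref{eq:concave} and Jensen's inequality we get the usual variational property of $\varphi_y$ (cf.\ \cite{BG14}):
\begin{equation}\label{eq:variational}
\cE_y(u)-\log\int_{X_y}e^u\mu_y\le\Phi(y)
\end{equation}
for every bounded $\theta$-psh function $u$.

\subsection*{Comparison of nearby fibers}
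The fiber $\bar X_{y_0}$ is reduced, so $\pi$ is \'etale over $(z,y_0)$ for general $z$. Choose a section $\sigma_{n+1}$ of $\cL$ separating the points of such a fiber. The discriminant $\delta(z,y)$ of its characteristic polynomial with respect to $\pi$ is holomorphic in $y$ and homogeneous of some degree $N>0$ in $z$. We have $\delta(\cdot,y_0)\ne0$, and $\pi$ is \'etale over $\{\delta\neq0\}$. Scale $\delta$ so that its Fubini--Study norm is at most $1$, and put
\[\psi=\frac1{rN}\,\pi^*\log\|\delta\|^2\le0 .\]
This function is $\theta$-psh on each fiber. As $\delta(\cdot,y)$ stays in a compact set of nonzero polynomials, $\int_{X_y}|\psi|\,\theta^n\le C$.

The $r$-th power of the relative Jacobian of $\pi$ extends, by normality, to a holomorphic section $J$ of $\pi^*\mathcal O(r(n+1)+1)$. It vanishes only where $\pi^*\delta$ does. Write $\mu_y=e^\chi\theta^n$, so that $\chi=-\frac2r\log\|J\|$ up to a constant. Since $J$ is bounded and divides a power of $\pi^*\delta$,
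\begin{equation}\label{eq:chi}
-C\le\chi\le C(1-\psi).
\end{equation}

\begin{lemma}\label{lm:sup}
There is a constant $C_1\ge0$ with $\varphi_y\le C_1$ for all $y\in P\cap V$.
\end{lemma}
\begin{proof}
The maximum of $\varphi_y$ along the fibers of $\pi_y$ is a $\frac1r\omega_{FS}$-psh function $v$ on $\bbP^n$. By \eqref{eq:chi}, $\int e^v\omega_{FS}^n\le C\int e^{\varphi_y}\mu_y=C$. The submean inequality then bounds $v$ from above.
\end{proof}

\begin{lemma}\label{lm:iota}
Let $L$ be large, let $y,y'\in P\cap V$ satisfy $|y-y'|\le e^{-L}$, and put $G=\{z\in\bbP^n\mid\|\delta(z,y)\|>e^{-L/2}\}$. There is a biholomorphism
\[\iota\colon\pi_{y'}^{-1}(G)\to\pi_y^{-1}(G)\]
with $\iota^*\theta=\theta$ and $\mu_{y'}\le e^{1/L}\iota^*\mu_y$.
\end{lemma}
\begin{proof}
We may assume that all our data are defined on a slightly larger polydisc. Put $y_\zeta=y+\zeta(y'-y)$ for $|\zeta|<e^{L/4}$. Then $\|\delta(z,y_\zeta)-\delta(z,y)\|\le Ce^{-3L/4}$, so $\delta(z,y_\zeta)\ne0$ for $z\in G$. The pull-back of $\pi$ to $G\times\{|\zeta|<e^{L/4}\}$ is thus an unramified covering, and it is a product in the $\zeta$ direction. This defines $\iota$ as a map over $G$, so it preserves $\theta$.

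On each lift of a disc $\{z\}\times\{|\zeta|<e^{L/4}\}$, the function $\chi$ is harmonic. By \eqref{eq:chi}, it is at least $-C$, and it is at most $CL$ at $\zeta=0$. Harnack's inequality gives $\chi|_{\zeta=1}-\chi|_{\zeta=0}\le CLe^{-L/4}\le1/L$.
\end{proof}

\begin{prop}\label{prop:modulus}
For $L$ large and $y,y'\in P\cap V$ with $|y-y'|\le e^{-L}$,
\[|\Phi(y)-\Phi(y')|\le C(\log L)^2/L.\]
In particular, $\Phi$ extends to a continuous psh function on $P$.
\end{prop}
\begin{proof}
Assume first that $\ell(y),\ell(y')\le L^2$. By Proposition \ref{prop:stablered} (b), both $\mu_y$ and $\mu_{y'}$ have mass at most $CL^{2n}$. Put
\[A=(2n+1)\log L,\qquad\eta=\frac{rN(A+C_1+1)}{L}<1,\]
and consider the bounded $\theta$-psh function
\[u=\max\{(1-\eta)\varphi_y+\eta\psi,\,-A\}\]
on $X_y$. Outside $\pi_y^{-1}(G)$ we have $\psi\le-L/(rN)$, so the first entry of the maximum is at most $-A-1$ there. Hence $u+A$ has compact support in $\pi_y^{-1}(G)$. Define $u'$ on $X_{y'}$ to be $u\circ\iota$ on $\pi_{y'}^{-1}(G)$ and $-A$ elsewhere. Then $u'$ is $\theta$-psh. Computing the energies of $u'+A$ and $u+A$, we find
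\begin{equation}\label{eq:same}
\cE_{y'}(u')=\cE_y(u).
\end{equation}

If $S$ is a product of $n-1$ factors equal to $\theta$ or $\theta+dd^cu$, then $0\le u+A\le A+C_1$ gives
\[\int(-\psi)\,dd^cu\wedge S=\int(u+A)(-dd^c\psi)\wedge S\le(A+C_1)I .\]
Applying this $n$ times, we get $\int(-\psi)\MA(u)\le CA$. By \eqref{eq:concave},
\begin{equation}\label{eq:loss}
\Phi(y)-\cE_y(u)\le\int(\varphi_y-u)\MA(u)\le\eta\int(\varphi_y-\psi)\MA(u)\le C\eta A .
\end{equation}
On the other hand, Lemma \ref{lm:iota}, $\psi\le 0$ and H\"older's inequality give
\[\int_{X_{y'}}e^{u'}\mu_{y'}\le e^{-A}\mu_{y'}(X_{y'})+e^{1/L}\int_{X_y}e^{(1-\eta)\varphi_y}\mu_y\le\frac CL+e^{1/L}(CL^{2n})^\eta .\]
The logarithm of the right side is at most $C(\log L)^2/L$. Together with \eqref{eq:variational}, \eqref{eq:same} and \eqref{eq:loss}, this yields $\Phi(y')\ge\Phi(y)-C(\log L)^2/L$. By symmetry, the estimate holds in this case.

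In general, choose coordinates with $E=\{t_1\cdots t_k=0\}$. Let $y^{(j)}$ be obtained from $y$ by replacing $|t_i|$ with $\max\{|t_i|,e^{-2^jL}\}$ for $i\le k$, keeping the arguments. Then $y^{(j)}=y$ for large $j$, and
\[|y^{(j)}-y^{(j+1)}|\le e^{-2^{j-1}L},\qquad\ell(y^{(j)})\le C2^jL .\]
So the first case applies to $y^{(j)}$ and $y^{(j+1)}$, with $2^{j-1}L$ in place of $L$. It applies in the same way to the points $y'^{(j)}$, and to the pair $y^{(0)},y'^{(0)}$ with $L/2$. Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary} (a)]
We use the Deligne pairing $\Lambda=\langle\cL,\dots,\cL\rangle$ with $n+1$ entries, which is a line bundle on $Y$; see \cite[\S1]{Zha96}. It is generated over $P$ by $\langle\sigma_0,\dots,\sigma_n\rangle$. This generator has constant norm when $\cL$ carries the metric pulled back from $\bbP^n$. By the change of metric formula, its norm for the K\"ahler--Einstein metrics satisfies
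\[-\log\|\langle\sigma_0,\dots,\sigma_n\rangle\|^2=(n+1)r^{n+1}(K_{X_y}^n)\,\Phi+\text{const}.\]
By Proposition \ref{prop:modulus}, the functions $\Phi$ are therefore, up to constants, the local weights of a continuous semipositive metric on a positive rational multiple $\Lambda'$ of $\Lambda$. So $\Lambda'$ is nef, and it is big since $\int_V\omega^d>0$.

Choose $m>0$ and a nonzero section $\sigma$ of $m\Lambda'$ vanishing on $E$, scaled so that $g=-\frac1m\log\|\sigma\|^2\ge1$. Replace $V$ by $\{\sigma\ne0\}$, and $Y$ by a log resolution of the divisor of $\sigma$. Then $dd^cg=\omega$. In an adapted chart, $g$ is the sum of $\sum a_i\ell_i$ with $a_i>0$, of the pull-back of a weight as above, and of a pluriharmonic function. The estimate of Proposition \ref{prop:modulus} is preserved under pull-back by a holomorphic map, and it extends to all $L\ge2$ by boundedness.
\end{proof}

From now on $Y$, $E$ and $g$ are as in Theorem \ref{thm:boundary} (a), and $\Phi=g-\sum a_i\ell_i$ in each adapted chart. The currents $dd^c\Phi$ glue to a closed positive current on $Y$ with continuous local potentials, which we still call $\omega$.

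\section{Iterated Kodaira--Spencer classes and a Schwarz lemma}\label{sect:schwarz}
\subsection*{The curvature inequalities}
Let $\gamma\colon\bbD\to V$ be a nonconstant holomorphic map, and let $B_z$ be the harmonic representative of the Kodaira--Spencer class of $\gamma'(z)$. Let $h_p(z)$ be the squared $L^2$ norm of the harmonic part of the $\bigwedge^pT$-valued $(0,p)$-form $B_z^{\wedge p}$, and put $h_0=1$. Then $h_1$ is smooth and $\gamma^*\omega=h_1\ii dz\wedge d\bar z$. Each $h_p$ is locally bounded, because harmonic projection does not increase norms.

The classes of $B_z^{\wedge p}$ come from sections of coherent sheaves on $\bbD$. Hence there are a closed discrete set $S\subset\bbD$ and an integer $1\le m\le n$ such that, outside $S$, the functions $h_1,\dots,h_m$ are smooth and positive and $h_{m+1}=0$. The case $p=1$ of the next result follows from \cite{Siu86}; for the general case see \cite{TY15}, and also \cite{Sch12,BPW22}.

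\begin{theorem}[Siu, Schumacher, To--Yeung]\label{thm:curv}
There are constants $c,C>0$ depending only on $n$ such that, on $\bbD\setminus S$,
\[\partial_z\partial_{\bar z}\log h_p\ge c\,\frac{h_p}{h_{p-1}}-C\,\frac{h_{p+1}}{h_p}\qquad(1\le p\le m).\]
\end{theorem}

The constants only reflect the normalization of norms on exterior powers. Applying the Ahlfors lemma to the whole chain gives hyperbolicity of $V$. We apply it to the part of the chain starting at $h_2$, which gives an estimate that is linear in $h_1$.

\begin{prop}\label{prop:schwarz}
If $w$ is a bounded function on $\bbD$ with $dd^cw=\gamma^*\omega$, then
\[(1-|z|)^2h_1(z)\le C\osc w,\]
where $C$ depends only on $n$.
\end{prop}
\begin{proof}
By rescaling and passing to the limit, we may assume that $\gamma$ and $w$ are defined near the closed disc. We first claim that if $h_1\le H$ on a disc $D(a,R)\subseteq\bbD$, then
\begin{equation}\label{eq:h2}
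h_2\le CH/R^2\quad\text{on }D(a,R/2)\setminus S.
\end{equation}
We may assume $m\ge2$. Put $u_j=(h_{j+1}/H)^{1/j}$ for $1\le j\le m$, so that $u_m=0$. With the convention $u_0^0=1$, Theorem \ref{thm:curv} and $h_1\le H$ give
\[j\,\partial_z\partial_{\bar z}\log u_j\ge c\,\frac{u_j^j}{u_{j-1}^{j-1}}-C\,\frac{u_{j+1}^{j+1}}{u_j^j}\qquad(1\le j<m).\]
Let $U=\max_jb_ju_j$, where $b_0=b_1=1$ and $b_2,b_3,\dots$ are positive constants. At a point where $U=b_ju_j$, the right side is at least
\[\Big(c\,(b_{j-1}/b_j)^{j-1}-C\,(b_j/b_{j+1})^{j+1}\Big)u_j .\]
Choosing $b_2,b_3,\dots$ successively large, we get $\partial_z\partial_{\bar z}\log u_j\ge c'U$ at such a point, with $c'>0$ depending only on $n$. For $\epsilon>0$, the function
\[\log U+2\log(R^2-|z-a|^2)+\epsilon\sum_{x\in S\cap\overline\bbD}\log\frac{|z-x|}2\]
attains its maximum on $D(a,R)\setminus S$, because $U$ is bounded. At a maximum point, the second derivative test gives $c'U\le2R^2(R^2-|z-a|^2)^{-2}$. The last sum is nonpositive, so letting $\epsilon\to0$ proves this inequality everywhere on $D(a,R)\setminus S$. Since $h_2/H\le U$, the claim follows.

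Theorem \ref{thm:curv} for $p=1$ gives $\partial_z\partial_{\bar z}h_1\ge-Ch_2$ outside $S$. By \eqref{eq:h2} and continuity, $\partial_z\partial_{\bar z}h_1\ge-C_2H/R^2$ on $D(a,R/2)$. So, for $\eta\le1/2$, the mean of $h_1$ over any circle centered at $a$ of radius at most $\eta R$ is at least $h_1(a)-C_2\eta^2H$. As $\partial_z\partial_{\bar z}w=h_1$, Jensen's formula gives
\begin{equation}\label{eq:jensen}
\osc w\ge\eta^2R^2\big(h_1(a)-C_2\eta^2H\big).
\end{equation}
Now let $a$ be a point where $(1-|z|)^2h_1(z)$ is maximal, and put $R=(1-|a|)/2$. Then we can take $H=4h_1(a)$. If $8C_2\eta^2\le1$, then \eqref{eq:jensen} gives $(1-|a|)^2h_1(a)\le8\eta^{-2}\osc w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary} (b)]
Let $t\in V$ lie in the polydisc of radius $1/e$. For $i\le k$, consider the disc
\begin{equation}\label{eq:disc}
\gamma_i(z)=(t_1,\dots,t_ie^{\ell_iz/2},\dots,t_d)
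\end{equation}
in $V$. Its image has Euclidean diameter at most $2e^{-\ell_i/2}$. By part (a) and Proposition \ref{prop:schwarz} with $w=\Phi\circ\gamma_i$,
\begin{equation}\label{eq:speed}
\frac{\ell_i^2}4\,|t_i\partial_{t_i}|_\omega^2=|\gamma_i'(0)|_\omega^2\le C\,\frac{\log^2(1+\ell_i)}{\ell_i}.
\end{equation}
For $i>k$, a linear disc of fixed radius gives $|\partial_{t_i}|_\omega\le C$. A positive hermitian form of rank $d$ is at most $d$ times its diagonal part, so (b) follows.
\end{proof}

In particular $V$ has finite volume.

\subsection*{A Hardy inequality}
An upper bound for the metric is a lower bound for gradients. This is how Theorem \ref{thm:boundary} keeps functions of finite energy away from the boundary.

\begin{prop}\label{prop:hardy}
The space $C_c^\infty(V)$ is dense in $W^{1,2}(V)$. For every $0<\beta<1$ there is a constant $C$ such that
\[\int_Vg^\beta u^2\le C\|u\|_{1,2}^2\qquad\text{for all }u\in W^{1,2}(V).\]
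\end{prop}
\begin{proof}
The function $g$ is proper and $\Delta g=d$. If $F$ is smooth and eventually constant, integrating $\Delta F(g)$ gives $-\int F''(g)|\partial g|^2=d\int F'(g)$. Take $F'$ decreasing from $1$ to $0$, with $F''\le-1/(2R)$ on $[R,2R]$. We obtain
\[\int_{\{R\le g\le2R\}}|\partial g|^2\le CR .\]
Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi(g/R)$ has compact support and Dirichlet integral $O(1/R)$. Density follows as in Lemma \ref{lm:descent}.

Let $u\in C_c^\infty(V)$. Since $\Delta\log g=d/g-|\partial\log g|^2$ and $g\ge1$, integration by parts gives
\[\int u^2|\partial\log g|^2\le d\int u^2+2\int|u|\,|\partial u|\,|\partial\log g| .\]
Therefore $\int u^2|\partial\log g|^2\le C\|u\|_{1,2}^2$, and it remains to show that $|\partial\log g|^2\ge cg^\beta$ where $g$ is large.

Work in one of finitely many adapted charts, and choose $i\le k$ with $\ell_i$ maximal, so that $g$ is comparable to $\ell_i$. For the disc \eqref{eq:disc}, the function $\Phi\circ\gamma_i$ is uniformly bounded. By Proposition \ref{prop:schwarz}, so is its Laplacian on $\{|z|\le1/2\}$. Hence its derivative at $0$ is uniformly bounded, and
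\[\partial_z(g\circ\gamma_i)(0)=-a_i\ell_i/4+O(1).\]
By \eqref{eq:speed}, for $g$ large we get
\[|\partial\log g|^2\ge\frac{|\partial_z(g\circ\gamma_i)(0)|^2}{g^2\,|\gamma_i'(0)|_\omega^2}\ge\frac{c\,\ell_i}{\log^2(1+\ell_i)}\ge cg^\beta.\qedhere\]
\end{proof}

\section{Sobolev inequalities on cells}\label{sect:cells}
\subsection*{Cells}
Fix finitely many adapted charts whose open polydiscs of radius $1/e$ cover $Y$. A \emph{cell} is a subset of one of these charts of the form
\[Q=\{2^{j_i}\le\ell_i\le2^{j_i+1}\text{ for }i\le k,\quad|t_i|\le1/e\text{ for }i>k\},\]
where the $j_i$ are nonnegative integers. Put $L_Q=\max\{1,2^{j_1},\dots,2^{j_k}\}$. The cells cover $V$, the function $g$ is uniformly comparable to $L_Q$ on $Q$, and
\begin{equation}\label{eq:count}
\#\{Q\mid L_Q\le L\}\le C(\log2L)^d\qquad(L\ge1).
\end{equation}
Let $m_Q$ be the probability measure on $Q$ proportional to the Lebesgue measure in the coordinates $\log t_1,\dots,\log t_k,t_{k+1},\dots,t_d$. Theorem \ref{thm:boundary} (b) gives
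\begin{equation}\label{eq:density}
\omega^d\le C\,m_Q\quad\text{on }Q.
\end{equation}
Here and below, constants do not depend on $Q$. The aim of this section is the following estimate, where $d/(d-1)=\infty$ if $d=1$.

\begin{prop}\label{prop:cell}
Put $\kappa_Q=\max\{\Vol(Q),L_Q^{-d}\}$. For $1<q<d/(d-1)$ there is a constant $C$ such that, for every cell $Q$ and every $u\in W^{1,2}(V)$,
\[\kappa_Q^{1/d}\,\|u\|^2_{L^{2q}(Q)}\le C\|u\|_{1,2}^2 .\]
\end{prop}

\subsection*{Capacities}
Fix a K\"ahler form $\omega_Y$ on $Y$, and let $m_Y$ be its normalized volume measure. For $0<\epsilon\le1$ put $T=\omega+\epsilon\omega_Y$. This current lies in a K\"ahler class, and its local potentials are continuous and bounded uniformly in $\epsilon$. No constant below depends on $\epsilon$. For a Borel set $K\subseteq Y$, let
\[\Capa(K)=\sup\Big\{\int_K(T+dd^cv)^d\ \Big|\ v\text{ is $T$-psh},\ -1\le v\le0\Big\}.\]
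If $w$ is a bounded $T$-psh function, the comparison principle on the sets $\{w<t+sv\}$ gives
\begin{equation}\label{eq:comparison}
s^d\Capa\{w<t-s\}\le\int_{\{w<t\}}(T+dd^cw)^d\qquad(t\in\mathbb R,\ 0<s\le1).
\end{equation}

\begin{lemma}\label{lm:volcap}
There are $\alpha,C>0$ such that, if $Q$ is a cell or $Q=Y$, then for all Borel sets $K\subseteq Q$,
\[m_Q(K)\le C\exp\Big(-\alpha\big(\Capa(Q)/\Capa(K)\big)^{1/d}\Big).\]
Moreover, $\Capa(Q)\ge c\,\kappa_Q$ for every cell $Q$.
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{eq:skoda}
\int e^{-\alpha v}dm_Q\le C\quad\text{if $v\le0$ is $T$-psh and }\sup_Qv\ge-1.
\end{equation}
For $Q=Y$ this is the uniform version of Skoda's integrability theorem. For a cell, substitute $t_i=\exp(-2^{j_i}z_i)$ for $i\le k$. This maps $D^*=\{\operatorname{Re}z>0\}^k\times\bbD^{d-k}$ into the chart. It maps the compact set
\[D=\big([1,2]+\ii[0,2\pi]\big)^k\times\{|z|\le1/e\}^{d-k}\]
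onto $Q$, and the normalized Lebesgue measure of $D$ to $m_Q$. After adding a local potential of $T$, the pull-back of $v$ is psh on $D^*$, is at most $C$, and has supremum at least $-C$ on $D$. Such functions form a compact family that does not depend on the $j_i$, so the same theorem gives \eqref{eq:skoda}.

We may assume that $K$ is compact. Suppose that $M\ge1$ and $M^d\Capa(K)<\Capa(Q)$. Let $v$ be the regularized upper envelope of all nonpositive $T$-psh functions that are at most $-M$ on $K$. Then $-M\le v\le0$, we have $v=-M$ almost everywhere on $K$, and $(T+dd^cv)^d$ vanishes on $\{v<0\}\setminus K$. By \eqref{eq:comparison},
\[\Capa\{v<-1\}\le\int_K(T+dd^cv)^d\le M^d\int_K\big(T+dd^c(v/M)\big)^d<\Capa(Q).\]
Hence $\sup_Qv\ge-1$, and \eqref{eq:skoda} gives $m_Q(K)\le Ce^{-\alpha M}$. This proves the first assertion.

Taking $v=0$ in the definition shows that $\Capa(Q)\ge\Vol(Q)$, and also that $\Capa(Y)\ge\Vol(V)$. A cell satisfies $m_Y(Q)\ge e^{-CL_Q}$. So the first assertion, applied to the subset $Q$ of $Y$, gives $\Capa(Q)\ge cL_Q^{-d}$.
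\end{proof}

\subsection*{The auxiliary Monge--Amp\`ere equation}
As in \cite{GPSS}, we obtain a barrier from Yau's theorem. To bound it we use Ko{\l}odziej's iteration \cite{Kol98}, keeping track of the scale $\Capa(Q)$.

\begin{proof}[Proof of Proposition \ref{prop:cell}]
Let $p=q/(q-1)>d$. By density and duality, it suffices to prove
\begin{equation}\label{eq:dual}
\kappa_Q^{1/d}\int_Vhu^2\le C\|u\|^2_{1,2}
\end{equation}
for $u\in C_c^\infty(V)$ and for smooth $h\ge0$ supported in the interior of $Q$ with $\int h^p\le1$. By \eqref{eq:density}, the density of $h^d\omega^d$ with respect to $m_Q$ is bounded in $L^{p/d}(m_Q)$.

Put $\kappa=\Capa(Q)$ and $\nu=\eta\kappa\,h^d\omega^d$, where $\eta>0$ is a small constant to be chosen. By H\"older's inequality and Lemma \ref{lm:volcap}, every Borel set $K\subseteq Y$ satisfies
\begin{equation}\label{eq:dominated}
\nu(K)\le C\eta\min\{\kappa,\Capa(K)^2/\kappa\},\qquad m_Y(K)\le C\Capa(K)^2 .
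\end{equation}
For $\eta$ small, $b=\int_YT^d-\nu(Y)$ is positive. By Yau's theorem \cite{Yau78}, the class of $T$ contains a K\"ahler form $T+dd^cw$ with
\[(T+dd^cw)^d=\nu+b\,m_Y,\qquad\sup_Yw=0.\]
The function $w$ is continuous on $Y$ and smooth on $V$. We claim that $w\ge-C$.

Put $a(t)=\Capa\{w<-t\}$. The functions $w$ are uniformly bounded in $L^1(m_Y)$, so the Chern--Levine--Nirenberg inequality gives $a(t)\le C/t$. By \eqref{eq:comparison} and \eqref{eq:dominated}, there is a constant $C_0$ such that
\[a(t)\le x\quad\Longrightarrow\quad s^da(t+s)\le C_0\big(\eta\min\{\kappa,x^2/\kappa\}+x^2\big)\qquad(0<s\le1).\]
Assume $\eta\le1/(4C_0)$, and put
\[x_j=\frac{2^{-j}}{4C_0},\qquad s_j=\Big(2C_0\big(\eta\min\{\kappa/x_j,x_j/\kappa\}+x_j\big)\Big)^{1/d}\le1 .\]
Then $a(t)\le x_j$ implies $a(t+s_j)\le x_{j+1}$. The numbers $\min\{\kappa/x_j,x_j/\kappa\}$ are at most $1$ and decrease geometrically on both sides of their maximum. So $\sum s_j$ is bounded independently of $\kappa$. Starting from a fixed $t_0$ with $a(t_0)\le x_0$, we get $a(t_0+\sum s_j)=0$. Nonempty open sets have positive capacity, so the claim follows.

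Put $\tau=\tr_\omega T=d+\epsilon\tr_\omega\omega_Y$. The inequality between arithmetic and geometric means gives
\[\tau+\Delta w\ge d\,(\eta\kappa)^{1/d}h\quad\text{on }V.\]
Integrating by parts and using $w\le0$, we have
\[\int u^2e^w\Delta w\le\int e^w\big(2|u|\,|\partial u|\,|\partial w|-u^2|\partial w|^2\big)\le\int|\partial u|^2 .\]
Since $w\ge-C$ and $\kappa\ge c\kappa_Q$, it follows that
\[\kappa_Q^{1/d}\int hu^2\le C\int u^2e^w(\tau+\Delta w)\le C\int(|\partial u|^2+\tau u^2).\]
As $u$ has compact support, letting $\epsilon\to0$ gives \eqref{eq:dual}.
\end{proof}

\section{Proof of the main theorem}\label{sect:proofmain}
By Lemma \ref{lm:descent}, we may assume that $V$ is as in Theorem \ref{thm:boundary}.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Density was proved in Proposition \ref{prop:hardy}. Let $2<s<4d/(2d-1)$, so that $0<1-2/s<1/(2d)$. Choose $1<q<d/(d-1)$ and $0<\vartheta<1/2$ with
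\[1-2/s=\vartheta(1-1/q),\]
and then $\beta<1$ with $\rho=\beta(1-\vartheta)-\vartheta>0$. On each cell, Propositions \ref{prop:cell} and \ref{prop:hardy} give
\[\|u\|^2_{L^{2q}(Q)}\le CL_Q\|u\|_{1,2}^2,\qquad\|u\|^2_{L^2(Q)}\le CL_Q^{-\beta}\|u\|_{1,2}^2 .\]
By H\"older's inequality, $\|u\|^2_{L^s(Q)}\le CL_Q^{-\rho}\|u\|_{1,2}^2$. By \eqref{eq:count} we can sum over all cells, and $W^{1,2}(V)$ embeds continuously in $L^s(V)$.

Proposition \ref{prop:hardy} also gives
\begin{equation}\label{eq:tail}
\int_{\{g>L\}}u^2\le C_3L^{-1/2}\|u\|^2_{1,2}.
\end{equation}
The sets $\{g\le L\}$ are compact, so the local Rellich theorem shows that the embedding in $L^2(V)$ is compact. Interpolating with a slightly larger exponent, we see that the embedding in $L^s(V)$ is compact.
\end{proof}

To count eigenvalues we use the Cwikel--Lieb--Rozenblum inequality, in the general form that Levin and Solomyak \cite{LS97} obtained by the method of Li and Yau \cite{LY83}.

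\begin{theorem}[Levin--Solomyak]\label{thm:CLR}
Let $\mathfrak a$ be a symmetric Dirichlet form on $L^2(m)$, where $m$ is a $\sigma$-finite measure. Assume that $\|u\|_{L^{2q}(m)}^2\le A\,\mathfrak a(u)$ on its domain for some $1<q<\infty$, and put $p=q/(q-1)$. If $0\le W\in L^p(m)$, then every subspace of the domain on which $\mathfrak a(u)\le\int Wu^2dm$ has dimension at most $C_pA^p\int W^pdm$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
The spectrum is discrete by (1). The kernel of $\Delta$ consists of the constants, since $V$ is connected and has finite volume. The upper bound for $\lambda_j$ follows by comparison with a coordinate ball. It remains to bound the number $N(\lambda)$ of eigenvalues not exceeding $\lambda$, for $\lambda\ge1$.

Fix $p>d$ and $\eta>0$, and put $q=p/(p-1)$. Define
\[b=\sum_Qb_Q\mathbf 1_Q,\qquad b_Q=\big(\kappa_Q^{1/d}L_Q^{-\eta}\big)^q,\qquad m=b\,\omega^d .\]
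By \eqref{eq:count}, the function $b$ is bounded, and it is bounded below by a positive constant on each compact subset of $V$. So $\mathfrak a(u)=\|u\|_{1,2}^2$, with domain $W^{1,2}(V)$, is a Dirichlet form on $L^2(m)$. By Proposition \ref{prop:cell} and \eqref{eq:count},
\[\int|u|^{2q}dm\le C\sum_QL_Q^{-\eta q}\,\mathfrak a(u)^q\le C\,\mathfrak a(u)^q .\]

Let $u$ lie in the span of the eigenfunctions with eigenvalue at most $\lambda$, so that $\mathfrak a(u)\le2\lambda\int u^2$. Take $L=(4C_3\lambda)^2$ in \eqref{eq:tail}. Then at least half of $\int u^2$ comes from $\{g\le L\}$, and hence
\[\mathfrak a(u)\le\int Wu^2dm,\qquad W=4\lambda\,b^{-1}\mathbf 1_{\{g\le L\}} .\]
Since $q(p-1)=p$, Theorem \ref{thm:CLR} gives
\[N(\lambda)\le C\lambda^p\int_{\{g\le L\}}b^{1-p}\le C\lambda^p\sum_{L_Q\le CL}\Vol(Q)\,\kappa_Q^{-p/d}L_Q^{\eta p}.\]
Now we use both entries in the definition of $\kappa_Q$:
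\[\Vol(Q)\,\kappa_Q^{-p/d}\le\kappa_Q^{1-p/d}\le L_Q^{p-d}.\]
By \eqref{eq:count}, we conclude that
\[N(\lambda)\le C\lambda^{p+2(p-d)+2\eta p}(\log2\lambda)^d .\]
Taking $p$ close to $d$ and $\eta$ small, we get $N(\lambda)\le C_\epsilon\lambda^{d+\epsilon}$ for every $\epsilon>0$. This is the required lower bound for $\lambda_j$.
\end{proof}

\subsection*{Remarks on Weyl's law}
Exhausting $V$ by compact domains with Dirichlet boundary conditions gives
\[\liminf_{\lambda\to\infty}N(\lambda)/\lambda^d\ge c_d\Vol(V),\]
which is one half of Conjecture \ref{conj:weyl}. For the other half, one has to show that a small neighborhood of $E$ contributes only a small multiple of $\lambda^d$ eigenvalues. Our argument loses a factor $\lambda^\epsilon$, because the uniform estimate for the Monge--Amp\`ere equation fails for densities that are only integrable. For the same reason, and because of the logarithms in Theorem \ref{thm:boundary}, we do not know whether the Sobolev inequality holds at the endpoint $s=4d/(2d-1)$.

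\end{document}
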